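# A one-page proof of the eigenbasis theorem and Conjecture 𝒪 for Lagrangian and orthogonal Grassmannians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheong diagonalized the quantum multiplication operators of the Lagrangian and maximal orthogonal Grassmannians and deduced Conjecture 𝒪 for these varieties. We prove both results in one page, treating the two families together. The eigenvectors are the Poincaré duals of the characters of the quantum cohomology ring. The eigenvalues of largest modulus are found by changing one sign in a sum of roots of unity. The proof uses no Peterson variety, orthogonality identity, semisimplicity theorem or Perron–Frobenius theory.

## 1. The theorem

Let $n\ge1$, and let $M$ be the orthogonal Grassmannian $OG(n)=OG(n,2n+1)$ or the Lagrangian Grassmannian $LG(n)=LG(n,2n)$. Cohomology has complex coefficients. Put
$$A=QH^*(M)/(q-1),$$
with product $\star$.

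The Schubert classes $\sigma_\lambda$ form a basis of $A$. They are indexed by the $2^n$ strict partitions $\lambda$ with parts in $\{1,\dots,n\}$. Write $\hat\lambda$ for the partition with the complementary set of parts. We have $c_1(M)=r\sigma_1$, where $r$ is the Fano index.

The two cases differ only in the following data.

| $M$ | $N$ | $r$ | $\rho$ | $F_\lambda$ | $\Theta$ |
|---|---|---|---|---|---|
| $OG(n)$ | $n$ | $2N$ | $2^{1/N}$ | $\widetilde P_\lambda$ | $e_N^2/4$ |
| $LG(n)$ | $n+1$ | $N$ | $2^{-1/N}$ | $\widetilde Q_\lambda$ | $2e_N$ |

Here $e_i$ is the $i$-th elementary symmetric polynomial in $x_1,\dots,x_N$. The Pragacz–Ratajski polynomials are
$$\widetilde Q_{i,j}=e_ie_j+2\sum_{k=1}^j(-1)^ke_{i+k}e_{j-k},\qquad
\widetilde Q_\lambda=\operatorname{Pf}\big(\widetilde Q_{\lambda_i,\lambda_j}\big)_{i<j},\qquad
\widetilde P_\lambda=2^{-\ell(\lambda)}\widetilde Q_\lambda ,$$
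where $\ell(\lambda)$ is the number of nonzero parts, and a zero part is appended if $\ell(\lambda)$ is odd.

The set
$$\Omega=\{w\in\mathbb C: w^{2N}=(-1)^{N-1}\}$$
consists of the vertices of a regular $2N$-gon. A *transversal* is a subset $z\subset\Omega$ containing exactly one point of each pair $\{w,-w\}$. It has $N$ elements, so symmetric polynomials can be evaluated at it. For $OG(n)$, let $Z$ be the set of all transversals. For $LG(n)$, let $Z$ be the set of transversals with $e_N(z)=1$.

**Theorem** (Cheong [C2, Theorems 6.5, 6.6 and 6.9]).

**(a)** *The vectors $v_z=\sum_\nu F_\nu(\rho z)\,\sigma_{\hat\nu}$, for $z\in Z$, form a basis of $A$, and*
$$\sigma_\lambda\star v_z=F_\lambda(\rho z)\,v_z\quad\text{for all }\lambda .$$
*Thus they form a simultaneous eigenbasis for all quantum multiplication operators.*

**(b)** *The eigenvalues of $c_1(M)\star$, listed with algebraic multiplicity, are $N\rho\,e_1(z)$ for $z\in Z$. Those of largest modulus are exactly the numbers*
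$$\xi\,T_0,\qquad\text{where }\ \xi^r=1\ \text{ and }\ T_0=\frac{N\rho}{\sin(\pi/2N)},$$
*and each of them is simple. In particular, $M$ satisfies Conjecture 𝒪.*

Conjecture 𝒪 of Galkin, Golyshev and Iritani [GGI] asks that the spectral radius $T_0$ of $c_1(M)\star$ be a simple eigenvalue, and that every eigenvalue of modulus $T_0$ be $T_0$ times an $r$-th root of unity.

In the notation of [C2], the elements of $Z$ are the tuples $\zeta^I$ with $I\in\mathcal I_n$ or $I\in\mathcal I^e_{n+1}$, and $\rho$ is $\epsilon$ or $\delta$, respectively.

## 2. Earlier proofs and what is new

**The explicit approach.** Cheong [C2] follows Rietsch's treatment of ordinary Grassmannians [R]. He starts from the presentation and quantum Giambelli formula of Kresch and Tamvakis [KT1, KT2]. For (a), he then uses:

- the description of the Peterson variety and its points [C1];
- a Lascoux–Pragacz identity, from which he derives orthogonality relations;
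- the semisimplicity theorem of Chaput, Manivel and Perrin [CMP];
- Abrams's criterion on the quantum Euler class, to show that certain Schur polynomial values are nonzero.

For (b), he adds comparison lemmas for configurations of plane vectors.

**The Perron–Frobenius approach.** Cheong and Li [CL], developing a remark of Ono recorded in [GGI], prove Conjecture 𝒪 for every $G/P$. They use the quantum Chevalley formula, the nonvanishing of quantum products, the Peterson–Woodward comparison formula, and the Perron–Frobenius theory of imprimitive matrices. Their combinatorics can be shortened for our two families. Even then, the argument needs Perron–Frobenius theory, and it gives neither (a) nor the full spectrum.

**Related work.** Galkin and Golyshev [GG] treat ordinary Grassmannians directly from the ring presentation. The points of $\operatorname{Spec}A$ are listed in [C1] and in [CMP, §§4.1 and 5]. Golyshev and Manivel [GM] describe the orthogonal case through the half-spin representation.

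**What is new.** The contribution is the proof, which has three steps. Step 1 is the known list of points from [C1, CMP], verified directly. Steps 2 and 3 replace everything else.

- Step 2 is a one-line duality computation. It replaces the orthogonality relations, the Euler class, the appeal to semisimplicity and the nonvanishing of Schur polynomials.
- Step 3 is a one-line inequality. It replaces both the vector comparison lemmas and Perron–Frobenius theory.

Both devices are classical in other settings. The first is standard for Frobenius algebras. The second is the extremal choice of signs familiar from Bang's solution of the plank problem [B].

## 3. Background

We use three standard facts about the quantum cohomology ring. They are also the starting point of [C2].

**(D) Duality** [FP, §10]. The Poincaré pairing on $A$ satisfies
$$(\sigma_\lambda,\sigma_{\hat\mu})=\delta_{\lambda\mu},\qquad (a\star b,c)=(b,a\star c).$$
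The second identity is the symmetry of three-point Gromov–Witten invariants.

**(P) Presentation** [KT1, Theorem 1; KT2, Theorem 1]. There is an isomorphism
$$QH^*(M)\cong\mathbb C[e_1,\dots,e_N]\big/\big(e_i(x_1^2,\dots,x_N^2):\ 0<i<N\big)$$
with $q\mapsto\Theta$ and $\sigma_i\mapsto F_i$ for $1\le i\le n$. Here $F_i=e_i/2$ for $OG(n)$ and $F_i=e_i$ for $LG(n)$. In both cases, therefore, $c_1(M)\mapsto Ne_1$.

**(G) Quantum Giambelli** [same theorems]. Under this isomorphism, $\sigma_\lambda\mapsto F_\lambda$ for every $\lambda$.

We use (G) only to write the values of characters as the polynomials $F_\lambda$ that appear in statement (a). Part (b) needs only (D) and (P). The presentation (P) comes from a count of lines, which we recall in the appendix.

## 4. Proof of the theorem

### Step 1. There are $2^n$ characters

Let $z$ be a transversal. The squares of its elements are the $N$ distinct $N$-th roots of $(-1)^{N-1}$, so
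$$\prod_{w\in z}(t+w^2)=t^N+1 .$$
Comparing coefficients shows that $e_N(z)^2=1$ and that $z$ satisfies the relations in (P). These relations are homogeneous, so $\rho z$ satisfies them too.

There are $2^N$ transversals, and changing the choice in one fixed pair reverses the sign of $e_N(z)$. Hence $|Z|=2^n$ in both cases.

For $z\in Z$, the choice of $\rho$ gives $\Theta(\rho z)=1$. Evaluation at $\rho z$ is therefore an algebra homomorphism $\chi_z:A\to\mathbb C$. These characters are pairwise distinct, because the values of $e_1,\dots,e_N$ determine the set $\rho z$.

### Step 2. The dual of a character is an eigenvector

Put $v_z=\sum_\nu\chi_z(\sigma_\nu)\,\sigma_{\hat\nu}$. By (D), we have $(v_z,b)=\chi_z(b)$ for all $b\in A$. For $a,b\in A$,
$$(a\star v_z,\,b)=(v_z,\,a\star b)=\chi_z(a)\chi_z(b)=\big(\chi_z(a)v_z,\,b\big).$$
The pairing is nondegenerate, so $a\star v_z=\chi_z(a)v_z$. Also $v_z\ne0$, since $(v_z,1)=1$.

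Common eigenvectors with distinct characters are linearly independent. There are $2^n=\dim A$ of them, so they form a basis.

Taking $a=c_1(M)$ gives the first assertion of (b). By (G), we have $\chi_z(\sigma_\lambda)=F_\lambda(\rho z)$, which gives (a).

### Step 3. Change one sign

Among **all** transversals, let $z$ be any one whose sum $s=e_1(z)$ has largest modulus. Replacing an element $w\in z$ by $-w$ gives another transversal, so
$$|s|^2\ \ge\ |s-2w|^2=|s|^2-4\operatorname{Re}(w\bar s)+4 .$$
Thus $\operatorname{Re}(w\bar s)\ge1$ for every $w\in z$, and $z$ lies in an open half-plane bounded by a line through $0$.

The points of $\Omega$ in such a half-plane are consecutive, and there are at most $N$ of them. So $z$ consists of $N$ consecutive vertices. That is, $z=\xi z_0$ with $\xi^{2N}=1$, where
$$z_0=\Big\{\exp(\pi \mathrm i j/N):\ j=-\tfrac{N-1}2,\ -\tfrac{N-1}2+1,\ \dots,\ \tfrac{N-1}2\Big\}.$$

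For every $\xi$ with $\xi^{2N}=1$, the set $\xi z_0$ is a transversal, and
$$e_1(\xi z_0)=\frac{\xi}{\sin(\pi/2N)},\qquad e_N(\xi z_0)=\xi^N .$$
The first formula is a geometric sum. The second holds because the exponents $j$ add up to zero.

By the first formula, all $2N$ rotations $\xi z_0$ are maximizers, and their sums are pairwise distinct. By the second formula and the definition of $Z$, the rotation $\xi z_0$ belongs to $Z$ exactly when $\xi^r=1$. In particular $z_0\in Z$, so the maximum over $Z$ equals the maximum over all transversals.

Hence the entries of largest modulus in the list $\big(N\rho\,e_1(z)\big)_{z\in Z}$ are the numbers $\xi T_0$ with $\xi^r=1$, each occurring once. This proves (b). ∎

**Remark.** Step 3 also repairs a step in the arXiv version of [C2]. Prelemma 6.3 there asserts that shrinking the angles between plane vectors, towards one of them on the positive real axis, cannot decrease the modulus of their sum. This is false as stated: the sum of $\{1,e^{\pm5\pi \mathrm i/6}\}$ has modulus $\sqrt3-1$, while the sum of $\{1,e^{\pm2\pi \mathrm i/3}\}$ is $0$.

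## Appendix. The presentation comes from lines

The proof above is complete. We include a derivation of the known fact (P) to show how little quantum geometry part (b) requires. As in [KT1, KT2], the method is to count lines.

For a sequence $y=(y_0=1,y_1,y_2,\dots)$, put
$$R_i(y)=\sum_{a+b=2i}(-1)^ay_ay_b .$$
Expanding $\prod_j(1-tx_j)(1+tx_j)$ gives $R_i(e)=(-1)^ie_i(x_1^2,\dots,x_N^2)$.

For $1\le a\le n$, let $y_a=2\sigma_a$ for $OG(n)$ and $y_a=\sigma_a$ for $LG(n)$. Put $y_a=0$ for $a<0$ or $a>n$. Borel's classical presentation is
$$H^*(M)=\mathbb C[y_1,\dots,y_n]/(R_1,\dots,R_n).$$
By Siebert and Tian ([ST]; see also [FP, §10]), any homogeneous relations that hold in $QH^*(M)$ and reduce to $R_1,\dots,R_n$ at $q=0$ present $QH^*(M)$ over $\mathbb C[q]$. Since $\deg q=r$ and $\deg R_i\le 2n<2r$, only lines contribute corrections.

**The orthogonal case.** Here $\deg q=2n$, so only $R_n$ changes. We have $\sigma_n\star\sigma_n=mq$, where $m$ counts the lines through a general point that meet two general Schubert varieties of class $\sigma_n$.

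Realize $OG(n)$ as one family of maximal isotropic subspaces $L\subset\mathbb C^{2n+2}$. Then $\sigma_n$ is the class of $\{L:u\in L\}$, for a nonzero isotropic vector $u$. The lines are the sets $\{L:K\subset L\}$, with $K$ isotropic of dimension $n-1$. Such a line meets this Schubert variety exactly when $K\subset u^\perp$.

For general $L_0,u,u'$, the only solution is $K=L_0\cap u^\perp\cap u'^\perp$. So $m=1$ and $y_n^2=4q$. Setting $e_a=y_a$ gives (P).

**The Lagrangian case.** Let $V=\mathbb C^{2n}$, and let $Q=V/L$ be the tautological quotient bundle. Then $y_a=c_a(Q)$ and $c(Q)c(Q^\vee)=1$.

The lines are the sets $\{L:K\subset L\subset K^\perp\}$, where $K$ runs over the variety $Y$ of isotropic $(n-1)$-planes. The pairs $(K,L)$ form the bundle $\pi:\mathbb P(Q)\to M$ of one-dimensional subspaces $K^\perp/L\subset Q$. Let $p:\mathbb P(Q)\to Y$ be the other projection. The degree-one invariants are
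$$\langle\alpha,\beta,\gamma\rangle_1=\int_Y p_*\pi^*\alpha\cdot p_*\pi^*\beta\cdot p_*\pi^*\gamma .$$

Put $Q'=V/K^\perp$, which is pulled back from $Y$, and $h=c_1(K^\perp/L)$, which has degree $1$ on the fibres of $p$. From $\pi^*c(Q)=(1+h)c(Q')$ we get
$$p_*\pi^*y_a=c_{a-1}(Q'),\qquad c(Q')c(Q'^\vee)=(1-h^2)^{-1}.$$
By the first identity and the projection formula, the coefficient of $q$ in $y_a\star y_b$ is $\pi_*\big(c_{a-1}(Q')c_{b-1}(Q')\big)$. By the second identity,
$$\sum_{a+b=2i}(-1)^ay_a\star y_b=-q\,\pi_*h^{2i-2}=(-1)^nq\,y_{2i-n-1}\qquad(1\le i\le n).$$
The last equality is the Segre class formula $\pi_*\big((-h)^{n-1+k}\big)=[c(Q)^{-1}]_k=(-1)^ky_k$.

Set $e_a=y_a$ for $a\le n$ and $e_{n+1}=q/2$. The relations become $R_i(e)=0$ for $1\le i\le n$, which is (P). ∎
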